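\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{A short proof of the tight co-degree condition for loose Hamilton cycles in 3-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2013, Czygrinow and Molla proved that every sufficiently large 3-graph of even order $n$ with minimum co-degree at least $n/4$ has a loose Hamilton cycle. We give a short proof of their theorem, valid for $n\ge 10^{20}$. It uses only greedy constructions, one exchange argument and Hall's theorem.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{3-graph} $H$ consists of a finite vertex set $V$ and a family of 3-element subsets of $V$, called edges. A \emph{(loose) path} in $H$ is a sequence $v_0v_1\dots v_{2m}$ of distinct vertices in which $\{v_{2i},v_{2i+1},v_{2i+2}\}$ is an edge for $0\le i<m$. These $m$ triples are the edges of the path, and $v_0,v_{2m}$ are its \emph{endpoints}. A \emph{(loose) cycle} is defined in the same way, except that $m\ge 3$ and $v_{2m}=v_0$. It is a \emph{Hamilton cycle} if it contains every vertex, which is possible only when $|V|$ is even.

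Dirac's theorem has several analogues for 3-graphs, according to the kind of cycle and the kind of degree one considers. For distinct vertices $x,y$, let $N(x,y)$ be the set of vertices $z$ for which $\{x,y,z\}$ is an edge. The \emph{minimum co-degree} of $H$ is the least size of a set $N(x,y)$. K\"uhn and Osthus \cite{KO} showed that minimum co-degree $(1/4+o(1))n$ forces a loose Hamilton cycle in a 3-graph of even order $n$. Czygrinow and Molla \cite{CM} removed the error term for all large $n$. We give a new proof of their theorem, with an explicit (and unoptimized) bound on $n$.

\begin{theorem}\label{main-thm}
Let $n\ge 10^{20}$ be even. Every 3-graph on $n$ vertices with minimum co-degree at least $n/4$ has a loose Hamilton cycle.
\end{theorem}

The co-degree bound cannot be lowered, as the following standard example shows. Fix a set $U$ of $\lceil n/4\rceil-1$ vertices and take all triples that meet $U$. The minimum co-degree is $|U|$, and a loose cycle has at most $2|U|<n/2$ edges.

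In the proof in \cite{CM}, a long path is grown by cutting it into blocks and finding complete 3-partite subgraphs with the help of the Zarankiewicz problem. The 3-graphs close to the example above are treated separately, using a theorem on random perfect matchings in superregular pairs \cite{KO-match}. Han and Zhao \cite{HZ} extended the result to higher uniformities by means of the weak regularity lemma; see \cite{LY} for later exact results. Lang and Sanhueza-Matamala \cite{LS} have developed a general approach to such cycles through blow-up covers. The proof below needs none of these tools and makes no random choices.

We keep the division into an extremal and a non-extremal case, but our extremal 3-graphs have a large set containing no edge at all. Such a set is called \emph{independent}.

\begin{defn}
A 3-graph on $n$ vertices is \emph{extremal} if it has an independent set of size at least $3n/4-n/200$.
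\end{defn}

The main step is Lemma~\ref{cover}, which partitions a non-extremal 3-graph into a bounded number of paths. Its proof is modeled on Han's argument for near perfect matchings \cite{Han}, where extremality is also defined by an independent set. Han considers the neighbors of disjoint sets of uncovered vertices. We consider instead pairs made of one uncovered vertex and one endpoint of a path, so that our exchanges do not increase the number of paths. The independent set also makes the extremal case short, since \emph{every} pair in it forms an edge with almost every vertex outside it.

Several other ideas are borrowed. The absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, and our five-vertex absorber is the one in \cite{CM}. Building absorbers only for a reservoir fixed in advance is the idea behind the reservoir method of Allen, B\"ottcher, Kohayakawa and Person \cite{ABKP}. In the extremal case we follow the general plan of \cite{CM}: short paths cover the atypical vertices and correct the sizes of the parts, and an auxiliary bipartite graph does the rest. Everything we use, apart from Hall's theorem, is proved here.

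Section~\ref{sec-non} treats non-extremal 3-graphs and Section~\ref{sec-ext} treats extremal ones. Theorem~\ref{main-thm} is the combination of Theorems~\ref{non-extremal} and~\ref{extremal}.

\subsection{Notation and terminology}
From now on, $H$ is a 3-graph with vertex set $V$ and minimum co-degree at least $n/4$, where $n=|V|\ge 10^{20}$ is even. The vertices of $N(x,y)$ are the \emph{neighbors} of the pair $\{x,y\}$. A single vertex counts as a \emph{trivial} path. Every path has two \emph{ends}, and in a trivial path both ends are at the same vertex. The \emph{joints} of a path $v_0v_1\dots v_{2m}$ are $v_0,v_2,\dots,v_{2m}$. We write $e(P)$ for the number of edges of a path $P$, so $P$ has $2e(P)+1$ vertices. Disjoint always means vertex-disjoint.

Hall's theorem \cite{Hall} states that a bipartite graph with two parts of equal size has a perfect matching if every subset $X$ of the first part has at least $|X|$ neighbors.

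\section{Non-extremal case}\label{sec-non}

\begin{theorem}\label{non-extremal}
If $H$ is not extremal, then $H$ has a loose Hamilton cycle.
\end{theorem}

Put $t:=20000$. The first lemma reduces the problem to finding a partition into at most $2t$ paths, and the second provides the partition.

\begin{lemma}[Absorbing Lemma]\label{absorb}
There is a set $S\subseteq V$ with $|S|\le n/10^4$ such that, if $V\setminus S$ can be partitioned into at most $2t$ paths, then $H$ has a loose Hamilton cycle.
\end{lemma}

\begin{proof}
We first build a set $R$ in which every pair of vertices has at least $2t+1$ neighbors. While $|R|\le n/20$, every pair has at least $n/5$ neighbors outside $R$. So, given any family of pairs, some vertex outside $R$ is a neighbor of at least a fifth of them. As $(4/5)^{10\ln n}\binom n2<1$, we can give every pair a new neighbor in $R$ by adding at most $\lceil 10\ln n\rceil$ vertices. Starting from the empty set and doing this $2t+1$ times, we obtain $R$ with $|R|\le(2t+1)\lceil10\ln n\rceil$. Since $n\ge10^{20}$, this gives $2|R|^2\le n/10^4$.

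Next we build a path $A$ in $V\setminus R$, starting from a single vertex. Take the pairs $\{v,v'\}\subseteq R$ one at a time. If $u_1$ is the current last vertex of $A$, choose distinct new vertices
\[
u_2\in N(u_1,v),\qquad u_3\in N(u_1,u_2),\qquad u_4\in N(u_2,v'),\qquad u_5\in N(u_3,u_4)
\]
outside $R$. Then both
\begin{equation}\label{switch}
u_1u_2u_3u_4u_5\qquad\text{and}\qquad u_1\,v\,u_2\,v'\,u_4u_3u_5
\end{equation}
are paths, and we extend $A$ by the first one. The choices are always possible, because the final set $S:=R\cup V(A)$ has only $|R|+1+4\binom{|R|}2\le 2|R|^2\le n/10^4$ vertices.

Suppose that $V\setminus S$ is partitioned into at most $2t$ paths. Arrange these paths and $A$ cyclically. Connect the last vertex $x$ of each path to the first vertex $y$ of the next through a vertex of $N(x,y)\cap R$, using a different vertex each time. The resulting cycle misses only vertices of $R$, and it misses an even number of them because $n$ is even. Split the missed vertices into pairs, and for each pair replace the first path in \eqref{switch} by the second. This gives a Hamilton cycle.
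\end{proof}

\begin{lemma}[Covering Lemma]\label{cover}
Let $G$ be a 3-graph with at most $n$ vertices and minimum co-degree at least $d$. If $V(G)$ cannot be partitioned into at most $2t$ paths, then $G$ has an independent set of size at least $9(d-8n/t-t)-3n/2$.
\end{lemma}

\begin{proof}
Among all families of at most $t$ disjoint paths in $G$, choose one with the most edges. By the hypothesis, we can add trivial paths until there are exactly $t$ paths $P_1,\dots,P_t$, and more than $t$ vertices will still be uncovered. Let $w_1,\dots,w_t$ be distinct uncovered vertices and let $a_i$ be an endpoint of $P_i$. Call a vertex \emph{popular} if it lies in $N_G(a_i,w_i)$ for at least nine indices $i$. If there are $p$ popular vertices, then $td\le\sum_i|N_G(a_i,w_i)|\le tp+8n$, so
\begin{equation}\label{popular}
p\ge d-8n/t.
\end{equation}

We use the following operation. Suppose that at most three of the paths have been cut into disjoint subpaths, and that we are given at most six ends of these pieces, all at popular vertices. Since $9=3+6$, we can assign to each given end $z$ its own index $i$ such that $P_i$ is uncut and $z\in N_G(a_i,w_i)$. We then \emph{repair} that end by attaching $P_i$ to it with the edge $\{a_i,w_i,z\}$. The result is again a family of disjoint paths. \emph{Each repair adds one edge and lowers the number of paths by one.}

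Every popular vertex $z$ is a joint of one of the paths. Indeed, if $z$ were uncovered, we could extend some $P_i$ by the edge $\{a_i,w_i,z\}$. If $z$ were the middle vertex of an edge of some $P_i$, then deleting this edge would cut $P_i$ into three pieces, one of them the trivial path $z$. Repairing both ends of that piece would give $t$ paths with one more edge than before.

A \emph{segment} is the part of a path $P_i$ between two consecutive popular vertices on it, these two included. There are $s\ge p-t$ segments, and they are edge-disjoint. Suppose that we remove the edges and interior vertices of $j$ segments, where $1\le j\le 3$. This leaves $t+j$ paths with $2j$ new ends, all at popular vertices. (A vertex shared by two removed segments becomes a trivial path with two new ends.) Repairing these ends adds $2j$ edges and leaves $t-j$ paths. We draw two conclusions.

First, every segment has at least two edges. Otherwise, removing a one-edge segment and repairing would gain an edge.

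Second, the set $W$ of interior vertices of the two-edge segments is independent. Suppose that $f\subseteq W$ is an edge, and remove the $j\le3$ segments that meet $f$. This loses $2j$ edges, and the repairs restore as many. We now have at most $t-1$ paths, all disjoint from $f$, so adding $f$ as a further path contradicts our choice of the family.

Finally, let $s_2$ be the number of two-edge segments. The paths have at most $n/2$ edges in total, so $2s_2+3(s-s_2)\le n/2$. Hence $|W|=3s_2\ge 9s-3n/2\ge 9(p-t)-3n/2$, and \eqref{popular} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{non-extremal}]
Take $S$ from Lemma~\ref{absorb}, and apply Lemma~\ref{cover} to $G=H-S$ with $d=n/4-n/10^4$. Here
\[
9\left(d-\frac{8n}t-t\right)-\frac{3n}2=\frac{3n}4-0.0045\,n-9t\ge\frac{3n}4-\frac n{200}.
\]
As $H$ is not extremal, $V\setminus S$ can be partitioned into at most $2t$ paths. By Lemma~\ref{absorb}, $H$ has a loose Hamilton cycle.
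\end{proof}

\section{Extremal case}\label{sec-ext}

\begin{theorem}\label{extremal}
If $H$ is extremal, then $H$ has a loose Hamilton cycle.
\end{theorem}

Let $W$ be an independent set of size $3n/4-k$, where $k\le n/200$, and let $U:=V\setminus W$. Then $|U|=n/4+k$, and $2k$ is an integer because $n$ is even. A pair in $W$ has at least $n/4$ neighbors, all of them in $U$. Therefore $k\ge0$ and
\begin{equation}\label{miss}
|U\setminus N(w,w')|\le k\qquad\text{for all distinct }w,w'\in W.
\end{equation}

In outline, we arrange $W$ around a circle, leaving gaps, and use Hall's theorem to fill each gap with a vertex of $U$. Two things must be done beforehand, and a few short paths will do both. We must cover the vertices of $U$ that fit too few gaps, and we must make the number of gaps equal to the number of vertices left in $U$.

\begin{defn}
A \emph{gap} is a sequence $(b,x,y,a)$ of four distinct vertices of $W$. A vertex $u\in U$ \emph{fits} this gap if $bxuya$ is a path. A \emph{block} is a path $Q$ with both endpoints in $W$, and its \emph{surplus} is $2|V(Q)\cap U|-e(Q)$.
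\end{defn}

By \eqref{miss}, at most $2k$ vertices of $U$ fail to fit any given gap. Fix a set $Z=\{z_0,z_1,\dots,z_{12k}\}$ of $12k+1$ vertices of $W$, and call the $4k$ gaps $(z_{3i},z_{3i+1},z_{3i+2},z_{3i+3})$, $0\le i<4k$, \emph{reserved}. A vertex of $U$ is \emph{bad} if it fits fewer than $2k$ reserved gaps. Each bad vertex fails to fit more than $2k$ reserved gaps, and there are at most $4k\cdot2k$ such failures in all. So there are at most $4k$ bad vertices.

\begin{lemma}\label{complete}
Suppose that $V\setminus Z$ contains a family of at most $6k$ disjoint blocks, each with at most two edges, which covers all bad vertices and has total surplus $2k$. Then $H$ has a loose Hamilton cycle.
\end{lemma}

\begin{proof}
Suppose that there are $r$ blocks with $e$ edges in total, and that they leave $m$ vertices of $U$ uncovered. The surplus condition says that $2(n/4+k-m)-e=2k$, that is, $e=n/2-2m$. The blocks thus cover $2e+r=n-4m+r$ vertices, and so they leave exactly $3m-r$ vertices of $W$ uncovered. Since $r\le6k$ and $e\le12k$, we have $m-r\ge n/4-12k\ge4k+1$.

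Regard $m-r$ of the uncovered vertices of $W$ as trivial blocks, so that there are $m$ blocks $Q_1,\dots,Q_m$. Name the other $2m$ of these vertices $x_1,y_1,\dots,x_m,y_m$, and form the cyclic sequence
\[
Q_1\,x_1\,\square\,y_1\;Q_2\,x_2\,\square\,y_2\;\cdots\;Q_m\,x_m\,\square\,y_m .
\]
Each of the $m$ boxes determines a gap, formed by the two vertices before it and the two vertices after it. As there are at least $4k+1$ trivial blocks, we can make these choices so that the sequence begins with $z_0z_1\,\square\,z_2z_3z_4\,\square\,z_5\cdots z_{12k}$. Then all reserved gaps occur.

Let $X$ be a nonempty set of uncovered vertices of $U$. If $|X|\le2k$, then any one vertex of $X$, not being bad, fits at least $2k\ge|X|$ of our $m$ gaps. If $|X|>2k$, then for each of the $m$ gaps some vertex of $X$ fits it. By Hall's theorem, the $m$ uncovered vertices of $U$ can be placed in the $m$ boxes so that each fits its gap. The result is a loose Hamilton cycle.
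\end{proof}

\begin{proof}[Proof of Theorem~\ref{extremal}]
We choose the blocks required by Lemma~\ref{complete} one at a time, in three steps. Each block in Steps 1 and 2 covers a new bad vertex, and Step 3 adds at most $2k$ blocks, so there are never more than $6k$ blocks. Call a vertex \emph{free} if it lies neither in $Z$ nor in a block already chosen. At any time at most $12k+1+5\cdot6k=42k+1$ vertices are not free. Since $k\le n/200$, we have $43k+3<n/4$, and more than $n/2$ vertices of $W$ are always free.

\smallskip
\noindent{\bf Step 1.} While the set $B$ of free bad vertices has more than $k$ elements, take $|B|+1\le4k+1$ disjoint pairs of free vertices of $W$. By \eqref{miss}, each pair has a neighbor in $B$. Hence two of them, say $\{w_1,w_2\}$ and $\{w_3,w_4\}$, have a common neighbor $u\in B$. Add the block $w_1w_2uw_3w_4$, which has surplus $0$.

\smallskip
\noindent{\bf Step 2.} While there is a free bad vertex $u$, take distinct free vertices $w_1,w_2,w_3\in W$. Choose a free vertex $v\in N(w_1,u)$ that is not $w_2$ or $w_3$ and does not lie in $U\setminus N(w_2,w_3)$. This is possible because, by \eqref{miss}, at most $43k+3<n/4$ vertices are excluded. If $v\in W$, add the block $w_1uv$, which has surplus $1$. If $v\in U$, then $v\in N(w_2,w_3)$, and we add the block $w_1uvw_2w_3$, which has surplus $2$. At most $k$ bad vertices were free after Step 1, so the total surplus at the end of Step 2 is at most $2k$.

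\smallskip
\noindent{\bf Step 3.} While the total surplus is less than $2k$, take distinct free vertices $w_1,w_2\in W$ and a free vertex $u\in N(w_1,w_2)\subseteq U$. Add the block $w_1uw_2$, which has surplus $1$.

\smallskip
The blocks now cover all bad vertices and have total surplus exactly $2k$, so Lemma~\ref{complete} gives a loose Hamilton cycle.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ABKP}
P.~Allen, J.~B\"ottcher, Y.~Kohayakawa and Y.~Person, \emph{Tight Hamilton cycles in random hypergraphs}, Random Structures Algorithms \textbf{46} (2015), 446--465.

\bibitem{CM}
A.~Czygrinow and T.~Molla, \emph{Tight codegree condition for the existence of loose Hamilton cycles in 3-graphs}, SIAM J. Discrete Math. \textbf{28} (2014), 67--76; arXiv:1308.0721.

\bibitem{Hall}
P.~Hall, \emph{On representatives of subsets}, J. London Math. Soc. \textbf{10} (1935), 26--30.

\bibitem{Han}
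J.~Han, \emph{Near perfect matchings in $k$-uniform hypergraphs}, Combin. Probab. Comput. \textbf{24} (2015), 723--732; arXiv:1404.1136.

\bibitem{HZ}
J.~Han and Y.~Zhao, \emph{Minimum codegree threshold for Hamilton $\ell$-cycles in $k$-uniform hypergraphs}, J. Combin. Theory Ser. A \textbf{132} (2015), 194--223.

\bibitem{KO}
D.~K\"uhn and D.~Osthus, \emph{Loose Hamilton cycles in 3-uniform hypergraphs of high minimum degree}, J. Combin. Theory Ser. B \textbf{96} (2006), 767--821.

\bibitem{KO-match}
D.~K\"uhn and D.~Osthus, \emph{Multicolored Hamilton cycles and perfect matchings in pseudorandom graphs}, SIAM J. Discrete Math. \textbf{20} (2006), 273--286.

\bibitem{LS}
R.~Lang and N.~Sanhueza-Matamala, \emph{Loose Hamiltonicity}, arXiv:2512.08837 (2025).

\bibitem{LY}
H.~Lu and F.~Yuan, \emph{On the codegree threshold for Hamilton $\ell$-cycles in $k$-uniform hypergraphs}, arXiv:2607.09245 (2026).

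\bibitem{RRS}
V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, \emph{A Dirac-type theorem for 3-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006), 229--251.

\end{thebibliography}

\end{document}
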